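\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Ireg}{I_{\mathrm{reg}}}
\newcommand{\Iun}{I_{\mathrm{un}}}
\newcommand{\Ira}{I_{\mathrm{ra}}}
\newcommand{\Ls}{\Lambda^{\mathrm{sing}}}
\newcommand{\Lh}{\Lambda^{\mathrm{hol}}}
\newcommand{\IMD}{\delta^{\mathrm{IMD}}}

\title[The isomonodromy $2$-form and apparent singularities]{A short proof of
Komyo's description of generalized isomonodromic deformations
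by apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Komyo's formula for the isomonodromy $2$-form of
rank two irregular connections on the Riemann sphere, and of the resulting
Hamiltonian systems. The proof rests on the skew-symmetry of a residue pairing.
It treats regular, unramified and ramified singular points by one calculation.
We also correct a sign in the Hamiltonians and allow the ramified points to move.
\end{abstract}

\maketitle

\section{Introduction}

The isomonodromy equations of Jimbo--Miwa--Ueno \cite{JMU} form a symplectic
connection on a family of moduli spaces (Boalch \cite{Boalch}). Such a connection
is recorded by a single $2$-form, which is symplectic along the fibers and has
the isomonodromic directions as its kernel (see Yamakawa \cite{Yamakawa}).
Once this form is written in Darboux coordinates, the Hamiltonians can be read
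off. For Fuchsian equations this was done, using apparent singularities, by
Iwasaki \cite{Iwasaki} and Dubrovin--Mazzocco \cite{DM}. The latter start from
a residue formula of Krichever \cite{Krichever}.

Komyo \cite{Komyo} carried out the same program for rank two connections on
$\PP$ with any number of regular, unramified irregular and ramified irregular
singular points. His theorem is our subject. Parts of it have since been reached
in other ways. Marchal--Orantin--Alameddine \cite{MOA} (unramified poles) and
Marchal--Alameddine \cite{MA} (one ramified pole) find Hamiltonians by solving
the compatibility equations of the Lax pair. Komyo \cite{Komyo2} treats the
Fuchsian case by Kodaira--Spencer theory. On general curves,
Komyo--Loray--Saito--Szab\'o \cite{KLSS} construct Darboux coordinates on the
fibers, and Inaba \cite{Inaba} constructs the isomonodromy $2$-form for ramified
connections. We know of no proof of the full statement other than that
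of \cite{Komyo}.

\subsection{Space of deformation parameters}

Let $I=\{1,\ldots,\nu,\infty\}$ be the disjoint union of $\Ireg$, $\Iun$ and
$\Ira$. Fix integers $n_i$, with $n_i=1$ for $i\in\Ireg$ and $n_i\ge2$
otherwise, such that $n:=\sum_{i\in I}n_i\ge3$. The polar divisor is
$D=\sum_{i\in I}n_i\cdot t_i$. The points $t_i$ are distinct, $t_\infty=\infty$,
and $t_1=0$, $t_2=1$ whenever these indices occur. Put
$P(x)=\prod_{i=1}^{\nu}(x-t_i)^{n_i}$. The local formal data are numbers
\[
\theta^{\pm}_{l,t_i}\quad(i\notin\Ira,\ 0\le l\le n_i-1),\qquad
\theta_{l,t_i}\quad(i\in\Ira,\ 0\le l\le 2n_i-2).
\]
We require $\theta^+_{0,t_i}-\theta^-_{0,t_i}\notin\mathbb{Z}$ for $i\in\Ireg$,
$\theta^+_{0,t_i}\neq\theta^-_{0,t_i}$ for $i\in\Iun$, and
$\theta_{1,t_i}\neq0$ for $i\in\Ira$. The residual data
$\theta^\pm_{n_i-1,t_i}$ and $\theta_{2n_i-2,t_i}$ are kept constant and satisfy
the Fuchs relation
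\[
\sum_{i\notin\Ira}(\theta^+_{n_i-1,t_i}+\theta^-_{n_i-1,t_i})
+\sum_{i\in\Ira}(\theta_{2n_i-2,t_i}-\tfrac12)=-1 .
\]
The points $t_i$ with $i\in\Ira$ are also kept constant, except in
Section \ref{sec:ram}.

\begin{Def}
Let $S$ be the set of the remaining parameters: the non-residual formal data,
and the $t_i$ with $3\le i\le\nu$ and $i\notin\Ira$. The variety $T$ with
coordinates $s\in S$, subject to the above conditions, is the
\emph{space of deformation parameters}.
\end{Def}

\subsection{Symplectic fiber bundle}

\begin{Def}
Let $\cM\subset\mathrm{Sym}^{(n-3)}(\C^2)\times T$ be the open set where the
points $(q_j,p_j)$, $1\le j\le n-3$, satisfy $q_j\ne q_k$ for $j\neq k$ and
$q_j\neq t_i$ for all $i$. Let $\pi\colon\cM\to T$ be the projection. We equip
its fibers with the symplectic form
\begin{equation}\label{eq:fiber}
\sum_{j=1}^{n-3}d\Bigl(\frac{p_j}{P(q_j)}\Bigr)\wedge dq_j .
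\end{equation}
Vectors tangent to the fibers are called \emph{vertical}.
\end{Def}

By Diarra--Loray \cite{DL}, the space $\cM$ parametrizes connections on
$\cO\oplus\cO(1)$ with the given formal data and with apparent singularities
$q_j$ (Section \ref{sec:global}). Write $\tau(x)\,dx$ for the trace of the
connection matrix, and put
\[
\eta_j:=\frac{p_j}{P(q_j)}-\tau(q_j).
\]
In the notation of \cite{Komyo},
$\tau=\sum_{i=1}^\nu D_i(x)/(x-t_i)^{n_i}+D_\infty(x)$.

\subsection{Main results}

Let $\hat\omega$ be the $2$-form on $\cM$ given by Krichever's formula
(Definition \ref{def:omega}). The formal diagonalization at $t_i$ extends the
sequences $\theta^\pm_{l,t_i}$ and $\theta_{l,t_i}$ to all $l\geq0$
(Section \ref{sec:sol}). The new terms are functions on $\cM$, and the
Hamiltonians $H_s$, $s\in S$, are
\begin{equation}\label{eq:H}
\begin{gathered}
H_{\theta^\pm_{l,t_i}}=\frac{\theta^\pm_{2n_i-2-l,t_i}}{n_i-1-l},\qquad
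H_{\theta_{l,t_i}}=\frac{\theta_{4n_i-4-l,t_i}}{2n_i-2-l},\\
H_{t_i}=\sum_{l=0}^{n_i-1}\bigl(\theta^+_{l,t_i}\theta^+_{2n_i-1-l,t_i}
+\theta^-_{l,t_i}\theta^-_{2n_i-1-l,t_i}\bigr).
\end{gathered}
\end{equation}

\begin{Thm}[Komyo]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For each $s\in S$, the vector field $\partial/\partial s$ has a unique lift
$\IMD_s$ to $\cM$ which is integrable in the sense of Definition \ref{def:int}.
\item The form $\hat\omega$ is the isomonodromy $2$-form: it restricts to
\eqref{eq:fiber} on the fibers, and $\iota(\IMD_s)\hat\omega=0$ for all $s$.
\item We have
\[
\hat\omega=\sum_{j=1}^{n-3}d\eta_j\wedge dq_j+\sum_{s\in S}dH_s\wedge ds
+[\,\text{a section of }\pi^*\Omega^2_T\,].
\]
\item In the coordinates $(q_j,\eta_j,s)$,
\begin{equation}\label{eq:Ham}
\IMD_s=\frac{\partial}{\partial s}-\sum_{j=1}^{n-3}\Bigl(
\frac{\partial H_s}{\partial\eta_j}\frac{\partial}{\partial q_j}
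-\frac{\partial H_s}{\partial q_j}\frac{\partial}{\partial\eta_j}\Bigr).
\end{equation}
\end{enumerate}
\end{Thm}

The functions \eqref{eq:H} are the negatives of the Hamiltonians printed in the
arXiv version of \cite{Komyo}, which is the version we refer to. There the sign
in $\delta(e^{-\Lambda})e^{\Lambda}=-\delta\Lambda$ is lost when the residues
at $t_i$ are evaluated. Section \ref{sec:ex1} shows directly that
\eqref{eq:Ham} fails without this correction.

Krichever's formula is a sum of local terms, each the antisymmetrization of a
residue. Our starting point is that this residue is already skew-symmetric
(Lemma \ref{lem:pair}). We may therefore evaluate whichever half is easier, and
we may use any solution of the linearized equation in it. This replaces three
long arguments of \cite{Komyo}.
\begin{itemize}
\item The vanishing of $\iota(\IMD_s)\hat\omega$ becomes the residue theorem.
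Sectorial solutions and their asymptotics are not needed.
\item The points $q_j$ contribute $d(\sum_j\eta_j\,dq_j)$, and no solution has
to be expanded there.
\item At $t_i$ we use the half in which the connection is varied vertically.
That variation has no pole, so one order estimate covers all three types of
singular point. The correction terms that must be computed and cancelled in
\cite[Section 4.4]{Komyo} do not arise.
\end{itemize}
In addition, we obtain the integrable lifts by a division of polynomials instead
of gluing bundles over $\C[\epsilon]$. The only result we quote is the existence
of the family over $\cM$ (Proposition \ref{prop:DL}), which is needed to state
the theorem.

Several ingredients are borrowed. The statement, the normalization of the formal
solutions and the matrix $G$ below come from \cite{Komyo}. The pairing is the
Kirillov--Kostant form of the centrally extended loop algebra. Formula
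\eqref{eq:gaugeomega} is a variant of the transformation formula in
\cite[Section 3.5]{Komyo}, and potentials like the one in it are used by
Its--Lisovyy--Prokhorov \cite{ILP}. Building the deformation matrix from polar
parts of formal solutions, and residues of the shape \eqref{eq:Hres}, go back to
\cite{JMU}. The rigidity of $\cO\oplus\cO(1)$ serves the same purpose here as
in \cite{Komyo}.

Section \ref{sec:normal} sets up the family and its formal solutions.
Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:ram}
extends it to the positions of the ramified points, which are not deformed in
\cite{Komyo}. Section \ref{sec:ex} contains two examples.

\section{Normal forms and formal solutions}\label{sec:normal}

This section defines the objects that occur in Theorem \ref{thm:main}. We write
$d_x$ for the exterior derivative along $\PP$ and $d$ for the one on $\cM$. For a
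connection matrix $A$ we put
\[
A^g:=g^{-1}d_xg+g^{-1}Ag,\qquad \nabla_AU:=d_xU+[A,U].
\]
Let $E_k=\cO\oplus\cO(k)$. Near $\infty$, matrices are always written in the
frame $\diag(1,x^k)$ of $E_k$; this frame does not depend on the parameters.
A formal series or form is \emph{holomorphic} if it has no pole.

\subsection{Local formal data}\label{sec:local}

Fix $i\in I$, and drop the subscript $t_i$ from the formal data. Let $z=x-t_i$,
or $z=1/x$ if $i=\infty$. For $i\notin\Ira$ put
\[
\zeta=z,\quad M=\mathrm{id},\quad m=n_i,\quad
d_x\Ls_i=\sum_{l=0}^{n_i-1}\diag(\theta_l^+,\theta_l^-)\,\zeta^{l-n_i}d\zeta .
\]
For $i\in\Ira$ put
\begin{gather*}
\zeta^2=z,\quad M=\begin{pmatrix}1&1\\ \zeta&-\zeta\end{pmatrix},\quad m=2n_i-2,\\
d_x\Ls_i=\sum_{l=0}^{2n_i-2}\diag\bigl(\theta_l,(-1)^l\theta_l\bigr)\,
\zeta^{l-2n_i+1}d\zeta .
\end{gather*}
Here $\Ls_i$ is the termwise primitive, without constant term. In both cases the
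difference of the diagonal entries of $d_x\Ls_i$ has a pole of order exactly $m$
in $\zeta$. For $i\in\Ira$ we extend the residue to forms in $\zeta$ by
$\res_{t_i}=\frac12\res_{\zeta=0}$.

Define $\Theta_i$ by $\Theta_i^M=d_x\Ls_i$. For $i\in\Ira$ this means
\[
\Theta_i=\begin{pmatrix}\alpha&\beta\\ z\beta&\alpha-\frac{dz}{2z}\end{pmatrix}
=\frac12\begin{pmatrix}\theta_0&\theta_1\\0&\theta_0\end{pmatrix}
\frac{dz}{z^{n_i}}+\cdots,
\]
where $\alpha\pm\zeta\beta$ are the diagonal entries of $d_x\Ls_i$. A connection
$d_x+A$ \emph{has the given formal data at $t_i$} if $A^h=\Theta_i$ for some
$h\in\mathrm{GL}_2(\C[[z]])$.

\subsection{Global normal form}\label{sec:global}

\begin{Prop}[{Diarra--Loray \cite[Proposition 4 and Lemma 6]{DL}}]\label{prop:DL}
For each point of $\cM$ there is exactly one connection $d_x+\Omega$ on
$E_{n-2}$ with polar divisor $D+q_1+\cdots+q_{n-3}$ such that
\[
\Omega=\begin{pmatrix}0&1/P\\ c_0&d_0\end{pmatrix}dx ,
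\]
the connection has the given formal data at each $t_i$, and its transform by
$\left(\begin{smallmatrix}1&0\\p_j&x-q_j\end{smallmatrix}\right)$ is holomorphic
at $q_j$ for each $j$. These connections form an algebraic family over $\cM$.
\end{Prop}

\begin{Lem}\label{lem:polar}
The polar part of $\Omega$ at $t_i$ depends only on the point of $T$.
\end{Lem}

\begin{proof}
The first row of $z^{n_i}\Omega/dz$ is $(0,b)$, where $b$ is a unit depending
only on $T$. Modulo $z^{n_i}$, the trace and the determinant of this matrix are
those of $z^{n_i}\Theta_i/dz$. They determine the second row modulo $z^{n_i}$.
\end{proof}

Let $Q_1=\prod_j(x-q_j)$, and let $Q_2$ be the polynomial of degree at most $n-4$
with $Q_2(q_j)=p_j$. Put $\tau=d_0+\sum_j(x-q_j)^{-1}$ and
\begin{equation}\label{eq:B}
G=\begin{pmatrix}1&0\\Q_2&Q_1\end{pmatrix},\qquad
B:=\Omega^G=\begin{pmatrix}Q_2/P&Q_1/P\\ *&\tau-Q_2/P\end{pmatrix}dx .
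\end{equation}
The map $G\colon E_1\to E_{n-2}$ is an isomorphism away from the $q_j$, also at
$\infty$. Near $q_j$ it is
$\left(\begin{smallmatrix}1&0\\p_j&x-q_j\end{smallmatrix}\right)$ times a
holomorphic invertible matrix. Hence $d_x+B$ is a connection on $E_1$ with polar
divisor $D$. The entry $B_{12}$ has a pole of order exactly $n_i$ at $t_i$ for
every $i\in I$. The form $\tau\,dx$ is determined by its polar parts at the
$t_i$, so it depends only on $T$.

\subsection{Formal solutions}\label{sec:sol}

Fix a matrix $\Phi_i$ of functions on $T$ which conjugates the leading
coefficient of $\Omega$ at $t_i$ into that of $\Theta_i$. Any choice is allowed.
With $b$ as in the proof of Lemma \ref{lem:polar}, one can take
$\left(\begin{smallmatrix}b(0)&b(0)\\ \theta_0^+&\theta_0^-\end{smallmatrix}\right)$
for $i\notin\Ira$ and
$\left(\begin{smallmatrix}2b(0)&0\\ \theta_0&\theta_1\end{smallmatrix}\right)$
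for $i\in\Ira$. The next lemma is classical.

\begin{Lem}\label{lem:formal}
The equation $(d_x+\Omega)\psi=0$ has a unique formal solution at $t_i$ of the form
\[
\psi_{t_i}=g_i\,e^{-\Lambda_i},\qquad g_i=\Phi_iMX,\qquad
X=\begin{pmatrix}1&X_{12}\\X_{21}&1\end{pmatrix},\qquad \Lambda_i=\Ls_i+\Lh_i,
\]
where $X_{12}$, $X_{21}$ and the diagonal matrix $\Lh_i$ are power series in
$\zeta$ without constant term. Their coefficients are regular functions on $\cM$.
For $i\in\Ira$, the substitution $\zeta\mapsto-\zeta$ exchanges the columns of
$g_i$ and the diagonal entries of $\Lh_i$.
\end{Lem}

\begin{proof}
Take $h$ with $\Omega^h=\Theta_i$. The matrix $\Phi_i^{-1}h(0)$ commutes with the
leading coefficient of $\Theta_i$. So it is diagonal for $i\notin\Ira$, and of
the form $\left(\begin{smallmatrix}c&c'\\0&c\end{smallmatrix}\right)$ for
$i\in\Ira$. In both cases $M^{-1}\Phi_i^{-1}hM$ is a power series in $\zeta$ with
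invertible diagonal constant term. Write it as $X\Delta$, where $\Delta$ is its
diagonal part, and put $\Lh_i=-\log(\Delta\Delta(0)^{-1})$. Then
$\psi_{t_i}=hMe^{-\Ls_i}\Delta(0)^{-1}$ is a solution.

With $A=\Omega^{\Phi_iM}$, the equation reads $d_xX+AX=X\,d_x\Lambda_i$. Thus
the traceless parts of $A$ and $d_x\Lambda_i$ have the same leading term. The
first column gives $(d_x\Lambda_i)_{11}=A_{11}+A_{12}X_{21}$ and
\[
(A_{11}-A_{22})X_{21}-d_xX_{21}=A_{21}-A_{12}X_{21}^2 .
\]
This determines the coefficients of $X_{21}$ recursively. One divides only by
$\theta_0^+-\theta_0^--k$ ($k\in\mathbb{Z}$), $\theta_0^+-\theta_0^-$ or
$2\theta_1$, according as $i$ lies in $\Ireg$, $\Iun$ or $\Ira$. The second
column is treated in the same way. Uniqueness and regularity follow. Finally, for
$i\in\Ira$ the substitution exchanges the columns of $M$ and the entries of
$d_x\Ls_i$, so the last assertion follows from uniqueness.
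\end{proof}

We define $\theta^\pm_{l,t_i}$ and $\theta_{l,t_i}$ for all $l\ge0$ by requiring
$d_x\Lambda_i$ to be the sum in Section \ref{sec:local} continued to infinity.
This is the normalization of \cite{Komyo}, where $MXM^{-1}$ is called $\Xi_i$.

At $q_j$ we put $\psi_{q_j}=G\phi_j$, where $\phi_j$ is the holomorphic solution
of $(d_x+B)\phi_j=0$ with $\phi_j(q_j)=\mathrm{id}$.

\subsection{Infinitesimal deformations of connections}

A tangent vector $\delta$ of $\cM$ acts on all these objects by differentiation
at fixed $x$. For any $A$ and $g$ we have
\begin{equation}\label{eq:gauge}
\delta(A^g)=g^{-1}(\delta A)g+\nabla_{A^g}(g^{-1}\delta g).
\end{equation}
The coefficient of $\log\zeta$ in $\Ls_i$ is constant, and ramified points do not
move. Hence $\delta\Ls_i$ is a Laurent polynomial in $\zeta$, and
\begin{equation}\label{eq:order}
\delta\Ls_i=O(\zeta^{-m}).
\end{equation}
Let $a$ be one of the points $t_i$, $q_j$. Put
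\begin{equation}\label{eq:UV}
U_a(\delta)=\delta\psi_a\,\psi_a^{-1},\qquad
V_a(\delta)=G^{-1}U_a(\delta)G-G^{-1}\delta G .
\end{equation}
Thus $V_a$ is formed from $G^{-1}\psi_a$ as $U_a$ is from $\psi_a$. In particular
$V_{q_j}(\delta)$ is holomorphic. Varying the differential equations gives
\begin{equation}\label{eq:lin}
\nabla_\Omega U_a(\delta)=-\delta\Omega,\qquad \nabla_BV_a(\delta)=-\delta B .
\end{equation}

\begin{Lem}\label{lem:U}
The matrix $U_{t_i}(\delta)$ is a Laurent series in $z$, and
$U_{t_i}(\delta)+g_i\,\delta\Ls_i\,g_i^{-1}$ is holomorphic in $\zeta$.
In particular, $U_{t_i}(v)$ and $V_{t_i}(v)$ are holomorphic for vertical $v$.
\end{Lem}

\begin{proof}
We have $U_{t_i}(\delta)=\delta g_i\,g_i^{-1}-g_i\,\delta\Lambda_i\,g_i^{-1}$.
For $i\in\Ira$ this is even in $\zeta$, by Lemma \ref{lem:formal}. The sum in the
statement equals
\[
\delta\Phi_i\,\Phi_i^{-1}+g_i\bigl(X^{-1}\delta X-\delta\Lh_i\bigr)g_i^{-1}.
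\]
For $i\notin\Ira$ every factor is holomorphic. For $i\in\Ira$ the bracket is
$O(\zeta)$, while $g_i^{-1}=O(\zeta^{-1})$.
\end{proof}

\begin{Def}\label{def:int}
A tangent vector $\delta$ of $\cM$ is \emph{integrable} if
\[
\delta B=d_x\Upsilon+[B,\Upsilon]
\]
for a rational matrix $\Upsilon(x)$ with poles only at the $t_i$, $i\in I$.
\end{Def}

This is the integrable condition in the definition of a horizontal lift in
\cite[Section 2.6]{Komyo}. The vector fields of \cite{Komyo} are defined by
horizontal lifts. By the uniqueness in Theorem \ref{thm:main}(1), they are
therefore the same as ours.

\section{Unramified and ramified irregular singularities}\label{sec:proof}

Here we prove Theorem \ref{thm:main} for all types of singular point at once.
Section \ref{sec:symp} computes the contribution of the apparent singularities.
Section \ref{sec:int} constructs the integrable lifts, and Section \ref{sec:iso}
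shows that they lie in the kernel of $\hat\omega$. Section \ref{sec:ham} computes
the contribution of the points $t_i$.

\subsection{Symplectic structure}\label{sec:symp}

\begin{Def}[\cite{Krichever}, \cite{Komyo}]\label{def:omega}
We put $\hat\omega=\sum_{i\in I}\omega_{t_i}+\sum_{j}\omega_{q_j}$, where
\[
\omega_a(\delta_1,\delta_2)=\tfrac12\res_a\Tr\bigl(
\delta_1\Omega\;U_a(\delta_2)-U_a(\delta_1)\,\delta_2\Omega\bigr).
\]
\end{Def}

For matrices of Laurent series at $a$, consider the pairing
\[
\langle U,U'\rangle_A=\res_a\Tr(U\,\nabla_AU').
\]
It is gauge invariant: $\langle g^{-1}Ug,g^{-1}U'g\rangle_{A^g}=\langle U,U'\rangle_A$.
It is skew-symmetric, because
$\Tr(U\,\nabla_AU')+\Tr(U'\,\nabla_AU)=d_x\Tr(UU')$ has no residue.

\begin{Lem}\label{lem:pair}
Let $U_1,U_2$ be any matrices of Laurent series at $a$ with
$\nabla_\Omega U_k=-\delta_k\Omega$. Then
\[
\omega_a(\delta_1,\delta_2)=\langle U_1,U_2\rangle_\Omega
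=\res_a\Tr(\delta_1\Omega\;U_2).
\]
\end{Lem}

\begin{proof}
By skew-symmetry,
$\langle U_1,U_2\rangle_\Omega=-\res_a\Tr(U_1\,\delta_2\Omega)
=\res_a\Tr(\delta_1\Omega\;U_2)$.
The middle expression does not involve $U_2$, and the last does not involve
$U_1$. So the value is independent of both choices. For $U_k=U_a(\delta_k)$ the
mean of the two expressions is $\omega_a(\delta_1,\delta_2)$.
\end{proof}

\begin{Prop}\label{prop:app}
On $\cM$ we have $\sum_j\omega_{q_j}=\sum_jd\eta_j\wedge dq_j$.
\end{Prop}

\begin{proof}
Let $\delta_1,\delta_2$ be commuting vector fields. Put $V_k=V_{q_j}(\delta_k)$ and
\[
u_k=G^{-1}\delta_kG=\frac1{Q_1}
\begin{pmatrix}0&0\\ \delta_kQ_2&\delta_kQ_1\end{pmatrix},
\qquad\text{so that}\quad \delta_1u_2-\delta_2u_1=[u_2,u_1].
\]
By Lemma \ref{lem:pair} and \eqref{eq:UV},
$\omega_{q_j}(\delta_1,\delta_2)=\langle u_1+V_1,u_2+V_2\rangle_B$. The term
$\langle V_1,V_2\rangle_B$ vanishes, since $B$, $V_1$ and $V_2$ are holomorphic
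at $q_j$. By \eqref{eq:lin}, the other three terms give
\begin{equation}\label{eq:gaugeomega}
\begin{aligned}
\omega_{q_j}(\delta_1,\delta_2)
&=\res_{q_j}\Tr\bigl(\delta_1B\,u_2-\delta_2B\,u_1+B[u_2,u_1]+u_1d_xu_2\bigr)\\
&=\delta_1\res_{q_j}\Tr(Bu_2)-\delta_2\res_{q_j}\Tr(Bu_1)
+\res_{q_j}\Tr(u_1d_xu_2).
\end{aligned}
\end{equation}
(The residue is an integral over a fixed small circle, so it commutes with
$\delta_k$.) Put $f_k=\delta_kQ_1/Q_1=-\sum_j\delta_kq_j/(x-q_j)$. By \eqref{eq:B},
\[
\res_{q_j}\Tr(Bu_k)=\res_{q_j}\Bigl(\frac{\delta_kQ_2}{P}
+\Bigl(\tau-\frac{Q_2}{P}\Bigr)f_k\Bigr)dx=\eta_j\,\delta_kq_j .
\]
So the first two terms in the last line of \eqref{eq:gaugeomega} add up to
$(d\eta_j\wedge dq_j)(\delta_1,\delta_2)$. The form $\Tr(u_1d_xu_2)=f_1d_xf_2$
has no poles on $\PP$ other than the $q_j$. Hence its residues at these points
add up to zero.
\end{proof}

\begin{Cor}\label{cor:fiber}
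The restriction of $\hat\omega$ to a fiber of $\pi$ is \eqref{eq:fiber}.
\end{Cor}

\begin{proof}
For vertical $v$, both $v\Omega$ and $U_{t_i}(v)$ are holomorphic at $t_i$
(Lemmas \ref{lem:polar} and \ref{lem:U}). So $\omega_{t_i}$ vanishes on the
fiber. On the fiber we also have $d(\tau(q_j))\wedge dq_j=0$.
\end{proof}

\subsection{Integrable deformations}\label{sec:int}

\begin{Prop}\label{prop:exist}
At every point of $\cM$, the vector $\partial/\partial s$ has an integrable lift.
\end{Prop}

\begin{proof}
Start with any lift $\delta$. Since
$\End(E_1)=\cO(-1)\oplus\cO^{\oplus2}\oplus\cO(1)$ has $H^1=0$, it has a rational
section $\Upsilon$, with poles only at the $t_i$, such that every
$W_i:=\Upsilon+V_{t_i}(\delta)$ is holomorphic. Put $R=\nabla_B\Upsilon-\delta B$.
By \eqref{eq:lin} we have $R=\nabla_BW_i$ at $t_i$, so $R$ is a global section of
$\End(E_1)\otimes\Omega^1_{\PP}(D)$. Its first row is thus $(r_1,r_2)\,dx/P$,
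where $r_1$ and $r_2$ are polynomials of degrees at most $n-2$ and $n-3$.

We are free to add a vertical vector $v$ to $\delta$, and a global endomorphism
$\left(\begin{smallmatrix}0&0\\ \ell(x)&\kappa\end{smallmatrix}\right)$ to
$\Upsilon$, where $\deg\ell\le1$ and $\kappa\in\C$. The $W_i$ stay holomorphic by
Lemma \ref{lem:U}. By \eqref{eq:B}, the pair $(r_1,r_2)$ changes by
\[
(Q_1\ell-vQ_2,\ Q_1\kappa-vQ_1).
\]
The coefficients of $Q_2$ and of the monic polynomial $Q_1$ are coordinates on
the fiber. So $(vQ_2,vQ_1)$ is an arbitrary pair of polynomials of degree less
than $\deg Q_1=n-3$. Dividing $r_1$ and $r_2$ by $Q_1$ with remainder, we can
therefore make the first row of $R$ zero.

We claim that then $R=0$. First, $R_{22}=\Tr R$ equals $d_x\Tr W_i$ at $t_i$. So
it is a holomorphic form on $\PP$, and $R_{22}=0$. Next, at $t_i$ the quadratic
differential
\[
B_{12}R_{21}=\Tr(BR)=\Tr(B\,d_xW_i)
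\]
has a pole of order at most $n_i$, while $B_{12}$ has a pole of order exactly
$n_i$. So $R_{21}$ is a holomorphic section of
$\cO(1)\otimes\Omega^1_{\PP}\cong\cO(-1)$, and $R_{21}=0$.
\end{proof}

\subsection{Isomonodromy $2$-form}\label{sec:iso}

\begin{Thm}\label{thm:kernel}
If $\delta$ is integrable, then $\iota(\delta)\hat\omega=0$.
\end{Thm}

\begin{proof}
By \eqref{eq:gauge}, the rational matrix $U=\delta G\,G^{-1}-G\Upsilon G^{-1}$
satisfies $\nabla_\Omega U=-\delta\Omega$. We use it in Lemma \ref{lem:pair} at
every point $a$. For any $\delta'$ this gives
\[
\hat\omega(\delta',\delta)=\sum_a\res_a\Tr(\delta'\Omega\;U).
\]
This is the sum of all residues of a rational form on $\PP$, so it is zero.
\end{proof}

\subsection{Hamiltonian systems}\label{sec:ham}

Inserting the series of Section \ref{sec:local} shows that the three formulas
\eqref{eq:H} are cases of a single one:
\begin{equation}\label{eq:Hres}
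H_s=-\sum_{i\in I}\res_{t_i}\Tr\Bigl(\frac{\partial\Ls_i}{\partial s}\,
d_x\Lh_i\Bigr).
\end{equation}
Only the point to which $s$ belongs contributes. For $s=t_i$ one uses
$\partial\Ls_i/\partial t_i=-\partial\Ls_i/\partial x$. For $i\in\Ira$ the two
diagonal entries contribute equally, which offsets the factor $\frac12$ in
$\res_{t_i}$.

\begin{Prop}\label{prop:pole}
If $v$ is vertical and $\delta$ is arbitrary, then
\[
\omega_{t_i}(v,\delta)=-\res_{t_i}\Tr\bigl(\delta\Ls_i\;v(d_x\Lh_i)\bigr).
\]
\end{Prop}

\begin{proof}
By Lemma \ref{lem:polar}, $v\Omega$ is holomorphic at $t_i$. Put
$C=g_i^{-1}(v\Omega)g_i$. This form is holomorphic in $\zeta$: for $i\in\Ira$,
the simple pole of $g_i^{-1}$ is cancelled by $dz=2\zeta\,d\zeta$.
Lemmas \ref{lem:pair} and \ref{lem:U} give
\begin{equation}\label{eq:C}
\omega_{t_i}(v,\delta)=\res_{t_i}\Tr\bigl(v\Omega\;U_{t_i}(\delta)\bigr)
=-\res_{t_i}\Tr(\delta\Ls_i\;C).
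\end{equation}
By \eqref{eq:order}, we need only the diagonal of $C$ modulo $\zeta^md\zeta$.

The matrix $u=g_i^{-1}vg_i=X^{-1}vX$ is holomorphic. Since
$\Omega^{g_i}=d_x\Lambda_i$ and $v\Ls_i=0$, formula \eqref{eq:gauge} reads
\begin{equation}\label{eq:key}
v(d_x\Lh_i)=C+d_xu+[d_x\Lambda_i,u].
\end{equation}
So the commutator is holomorphic. The difference of the diagonal entries of
$d_x\Lambda_i$ has a pole of order exactly $m$, and hence
$u_{12},u_{21}=O(\zeta^m)$. Because $Xu=vX$ has zero diagonal,
\[
u_{11}=-X_{12}u_{21}=O(\zeta^{m+1}),\qquad u_{22}=-X_{21}u_{12}=O(\zeta^{m+1}).
\]
The commutator has zero diagonal too. By \eqref{eq:key}, the diagonal of $C$ is
therefore $v(d_x\Lh_i)$ modulo $\zeta^md\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be vertical. We have
$\delta\Ls_i=\sum_s\delta(s)\,\partial\Ls_i/\partial s$, and $v$ annihilates
$\partial\Ls_i/\partial s$. So Proposition \ref{prop:pole} and \eqref{eq:Hres}
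give $\sum_i\omega_{t_i}(v,\delta)=\sum_sv(H_s)\,\delta(s)$. Together with
Proposition \ref{prop:app} this yields, for every $\delta$,
\begin{equation}\label{eq:final}
\hat\omega(v,\delta)=\Bigl(\sum_jd\eta_j\wedge dq_j
+\sum_sdH_s\wedge ds\Bigr)(v,\delta).
\end{equation}
A $2$-form annihilated by all vertical vectors is a section of
$\pi^*\Omega^2_T$. This proves (3).

Let $\delta$ be an integrable lift of $\partial/\partial s$ at some point. One
exists by Proposition \ref{prop:exist}. By Theorem \ref{thm:kernel}, the left
side of \eqref{eq:final} vanishes. Taking $v=\partial/\partial\eta_j$ and
$v=\partial/\partial q_j$, we get
\[
\delta(q_j)=-\frac{\partial H_s}{\partial\eta_j},\qquad
\delta(\eta_j)=\frac{\partial H_s}{\partial q_j}.
\]
So the lift is unique and is given by the vector field \eqref{eq:Ham}. This
proves (1) and (4). Part (2) is Corollary \ref{cor:fiber} together with
Theorem \ref{thm:kernel}.
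\end{proof}

\begin{Rem}
Each $\omega_a$ is closed. Indeed, for commuting $\delta_1,\delta_2,\delta_3$ and
$U_k=U_a(\delta_k)$ we have $\delta_2U_3-\delta_3U_2=[U_2,U_3]$. By
Definition \ref{def:omega} and \eqref{eq:lin},
\[
2\,d\omega_a(\delta_1,\delta_2,\delta_3)
=-\sum_{\mathrm{cyclic}}\res_a\Tr\bigl(\delta_1\Omega\,[U_2,U_3]\bigr)
=\res_ad_x\Tr\bigl(U_1[U_2,U_3]\bigr)=0 .
\]
The fibers of $\pi$ are connected, so the last term in Theorem \ref{thm:main}(3)
is in fact the pull-back of a closed $2$-form on $T$.
\end{Rem}

\section{Positions of ramified irregular singularities}\label{sec:ram}

We now add to $S$ the positions $t_i$ with $3\le i\le\nu$ and $i\in\Ira$, and we
enlarge $T$ and $\cM$ accordingly.

\begin{Thm}
Theorem \ref{thm:main} remains true if, for the new parameters, we put
\[
H_{t_i}=\tfrac12\res_{t_i}\Tr\bigl((\Omega/dx)^2\bigr)dx
=\res_{t_i}\Bigl(\frac{c_0}{P}+\frac{d_0^2}{2}\Bigr)dx .
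\]
\end{Thm}

\begin{proof}
For $i\in\Ira$, the assumption $\delta(t_i)=0$ entered only through
\eqref{eq:order} and Lemma \ref{lem:U}. On series in $\zeta$ write
$\delta=\delta'-\delta(t_i)\,\partial/\partial x$, where $\delta'$
differentiates the coefficients only. Then
\[
U_{t_i}(\delta)=\delta'\psi_{t_i}\,\psi_{t_i}^{-1}+\delta(t_i)\,\Omega/dx .
\]
Since $\delta'\zeta=0$, both \eqref{eq:order} and Lemma \ref{lem:U} hold for
$\delta'$. So $U_{t_i}(\delta)$ is still a Laurent series in $z$, and it is
holomorphic for vertical $\delta$. Sections \ref{sec:symp}--\ref{sec:iso} use
nothing more. In \eqref{eq:C}, and hence in Proposition \ref{prop:pole},
$\delta\Ls_i$ is replaced by $\delta'\Ls_i$, and there is one further term
\[
\delta(t_i)\res_{t_i}\Tr(v\Omega\cdot\Omega/dx)=v(H_{t_i})\,\delta(t_i).
\]
Thus \eqref{eq:final} still holds, and the theorem follows from it as before.
\end{proof}

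\section{Examples}\label{sec:ex}

\subsection{Example ($\nu=2$, $n_1=n_2=n_\infty=2$)}\label{sec:ex1}

Take three unramified double poles, as in \cite[Section 5.1]{Komyo}. We check the
sign in \eqref{eq:H} on a deformation that can be written down directly.

The matrix $B+\epsilon\,x^{-2}dx\cdot\mathrm{id}$ again has the shape
\eqref{eq:B}. It has the same $Q_1$, while $Q_2$ and $\tau$ are replaced by
$Q_2+\epsilon(x-1)^2$ and $\tau+2\epsilon x^{-2}$. By the uniqueness in
Proposition \ref{prop:DL}, it belongs to our family. The derivative $\delta$ with
respect to $\epsilon$ is integrable, with $\Upsilon=-x^{-1}\cdot\mathrm{id}$. It
lifts $\partial/\partial\theta^+_{0,0}+\partial/\partial\theta^-_{0,0}$, and
\[
\delta(q_j)=0,\qquad \delta(\eta_j)=q_j^{-2}-2q_j^{-2}=-q_j^{-2}.
\]
On the other hand, at $t_1=0$ we have
$\Tr d_x\Lambda_1=d_0\,dx+d_x\log\det X$ and $\det X=1+O(x^2)$. Comparing
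constant terms gives
\[
H_{\theta^+_{0,0}}+H_{\theta^-_{0,0}}=\theta^+_{2,0}+\theta^-_{2,0}
=\sum_{j}q_j^{-1}+[\,\text{a function on }T\,].
\]
So \eqref{eq:Ham} predicts $\delta(\eta_j)=-q_j^{-2}$, as it should. The
Hamiltonians $-\theta^\pm_{2,0}$ of \cite{Komyo} would give $+q_j^{-2}$.

\subsection{Example corresponding to the first Painlev\'e equation}

Let $D=4\cdot\infty$, with $\infty$ ramified, and take
\[
c_0=4x^3+2tx+2K+\frac{p}{x-q},\qquad d_0=-\frac1{x-q}.
\]
Here $P=1$, $\tau=0$ and $\eta=p$. The point $q$ is apparent exactly when
$K=\frac12p^2-2q^3-tq$. The entry $y=(\psi_\infty)_{11}$ solves
$y''+d_0y'=c_0y$. With $x=\zeta^{-2}$, and up to an additive constant,
\[
-\log y=\tfrac45\zeta^{-5}+t\zeta^{-1}-\tfrac12\log\zeta-K\zeta+O(\zeta^2).
\]
By the proof of Proposition \ref{prop:pole}, $g_\infty$ is constant along the
fibers modulo $\zeta^6$. Hence $\theta_{5,\infty}=-t$, and
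$H_{\theta_{5,\infty}}=\theta_{7,\infty}$ equals $-K$ up to a function of $t$.
Now \eqref{eq:Ham} gives $dq/dt=-p$ and $dp/dt=-6q^2-t$, that is,
$d^2q/dt^2=6q^2+t$.

\end{document}
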